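\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TF}{{\rm TF}}
\newcommand{\Hy}{{\rm H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cou}{|\cdot|^{-1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[Pointwise asymptotics]{Pointwise asymptotics of the electron density of heavy atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading behaviour of the ground state density $\rho$ of a heavy non-relativistic atom at every point $x$ with $|x|\ll1$, the nucleus included. It is the hydrogenic density times the power $3/2$ of the Thomas--Fermi screening function. This gives the pointwise forms of Lieb's strong Scott conjecture and of the Lieb--Simon theorem, and Sommerfeld's $|x|^{-6}$ law for $\rho$ itself. We also find the limit of the density matrix on the scale of the Fermi wavelength around each such point.
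\end{abstract}

\maketitle

\section{Introduction and results}

Many works have studied the ground state density $\rho$ of an atom as the nuclear charge $Z$ tends to infinity. Lieb and Simon \cite{LS} proved that on the length scale $Z^{-1/3}$ it converges weakly to the Thomas--Fermi density. Lieb \cite{L} conjectured that on the scale $Z^{-1}$ it converges to the density of the Bohr atom with all shells filled (the `strong Scott conjecture'). Iantchenko, Lieb and Siedentop \cite{ILS} proved this for integrals over spheres of positive radius. See \cite{IS} for the density matrix, \cite{Ia} for intermediate scales, \cite{Iv2} for estimates in integral norms, and \cite{FMS} for a review. On scales between $Z^{-1/3}$ and $1$, Solovej \cite{So} justified Thomas--Fermi theory for the Hartree--Fock model. For the Schr\"odinger operator, the recent preprints \cite{OA1,OA2} prove the ionization conjecture, and the Thomas--Fermi law for the radius outside which a given large number of electrons is found.

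All these results concern averages of $\rho$. At individual points only upper bounds seem to be known \cite{Si,Iv1}. In particular, to our knowledge it has been open whether $Z^{-3}\rho(0)$ converges, and whether the Lieb--Simon limit holds pointwise. Energy asymptotics are too coarse for the latter question. At distance $Z^{-1/3}$ from the nucleus, a ball with the radius of one Fermi wavelength carries an energy of order $Z^{4/3}$, far below the precision to which the ground state energy is known.

In this paper we answer both questions, by one formula valid in the whole region $|x|\ll1$. Our starting point is the rescaling method by which Fournais and S{\o}rensen \cite{FS} bound $\rho$ and its derivatives at a point in terms of local integrals of $\rho$.

The setting is as follows. Let
\begin{equation}\label{H}
 H_N=\sum_{j=1}^N\Big(-\Delta_j-\frac Z{|x_j|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
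\end{equation}
act in $\cH_N=\bigwedge^NL^2(\R^3;\C^q)$, where $q$ is the number of spin states. Let $E_N$ be the bottom of its spectrum. By a \emph{state} we mean a normalised function in $\cH_N\cap W^{1,2}$. Throughout we fix $K\ge0$ and assume that
\[
 |N-Z|\le K .
\]
Constants may depend on $q$ and $K$, but not on $Z$ or $N$. We write $B(x,r)$ for an open ball in $\R^3$, and $B_r=B(0,r)$.

Let $\Psi$ be any normalised ground state of $H_N$. (One exists if $N<Z+1$.) Put
\[
 u(x)=\sqrt N\,\Psi(x,\cdot)\in\C^q\otimes\cH_{N-1},
\]
with spin components $u_\sigma(x)$. Since $\Psi\in W^{2,2}$, the function $u$ is continuous. The one-particle density matrix and the density are
\[
 \gamma(x,x')_{\sigma\tau}=\la u_\tau(x'),u_\sigma(x)\ra,\qquad \rho(x)=\|u(x)\|^2 .
\]
The density $\rho_\Xi$ of a general state $\Xi$ is defined in the same way.

The Thomas--Fermi density and potential of the neutral atom satisfy
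\[
 \rho^\TF=\frac q{6\pi^2}(\phi^\TF)^{3/2},\qquad
 \phi^\TF(x)=\frac Z{|x|}-\rho^\TF*\Cou(x)=\frac Z{|x|}\,\chi(Z^{1/3}|x|),
\]
where the screening function $\chi$ does not depend on $Z$. On $L^2(\R^3;\C^q)$ define the projections
\[
 \gamma^\Hy=\mathbf 1(-\Delta-|y|^{-1}<0),\qquad \gamma^{\rm F}=\mathbf 1(-\Delta-1<0).
\]
Let $\rho^\Hy$ be the density of $\gamma^\Hy$, that is, the sum of the squares of all hydrogenic bound states.

Our first main result is the following (the proof is in Section~\ref{sec:rho}).

\begin{thm}\label{thm:rho}
For every $\eps>0$ there exist $r_0,Z_0>0$ such that, for all $Z\ge Z_0$ and every ground state $\Psi$,
\[
 \left|\frac{\rho(x)}{Z^3\rho^\Hy(Zx)\,\chi(Z^{1/3}|x|)^{3/2}}-1\right|\le\eps
 \qquad\text{for all }|x|\le r_0 .
\]
\end{thm}

It contains the three classical regimes.

\begin{cor}\label{cor}
Let $Z\to\infty$. Then:
\begin{itemize}
\item[(i)] $Z^{-3}\rho(y/Z)\to\rho^\Hy(y)$ locally uniformly in $\R^3$. In particular,
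\[
 Z^{-3}\rho(0)\to\frac{q}{8\pi}\sum_{n=1}^\infty\frac1{n^3}.
\]
\item[(ii)] $\rho(x)/\rho^\TF(x)\to1$ whenever $Z|x|\to\infty$ and $x\to0$. In particular, $Z^{-2}\rho(Z^{-1/3}\,\cdot\,)$ converges locally uniformly in $\R^3\setminus\{0\}$ to the Thomas--Fermi density for $Z=1$.
\item[(iii)] $|x|^6\rho(x)\to972\pi/q^2$ whenever $Z^{1/3}|x|\to\infty$ and $x\to0$.
\end{itemize}
\end{cor}

Theorem~\ref{thm:rho} comes from the diagonal of the next result, which describes the electrons near a given point (the proof is in Section~\ref{sec:gamma}).

\begin{thm}\label{thm:gamma}
Consider a sequence of ground states with $Z\to\infty$, and points $x_0$ and lengths $b$ depending on $Z$, in one of the following cases:
\begin{itemize}
\item[(a)] $x_0=0$ and $b=1/Z$. Put $\gamma_\infty=\gamma^\Hy$.
\item[(b)] $x_0\to0$, $Z|x_0|\to\infty$ and $b=\phi^\TF(x_0)^{-1/2}$. Put $\gamma_\infty=\gamma^{\rm F}$.
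\end{itemize}
Then:
\begin{itemize}
\item[(i)] $b^3\gamma(x_0+by,x_0+by')\to\gamma_\infty(y,y')$ locally uniformly in $\R^3\times\R^3$.
\item[(ii)] Let $c(f)$ be the operator annihilating $b^{-3/2}f((\,\cdot-x_0)/b)$. For every $k$ and all $f_i,g_j\in L^2(\R^3;\C^q)$,
\[
 \big\la c(g_1)\cdots c(g_k)\Psi,\,c(f_1)\cdots c(f_k)\Psi\big\ra\to\det\big(\la f_i,\gamma_\infty g_j\ra\big)_{i,j=1}^k .
\]
\end{itemize}
\end{thm}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(i)] The condition $x\to0$ is the natural limit of semiclassics. For $|x|$ of order one the Fermi wavelength is comparable to $|x|$.
\item[(ii)] Pointwise Weyl laws like the one in case (b) are known for non-interacting fermions \cite{DL} and in Hartree--Fock-type models \cite{Ng}. Here $\Psi$ is the exact many-body ground state.
\item[(iii)] We treat atoms only. The proofs use compactness and give no rate of convergence.
\end{itemize}
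\end{remark}

The proofs rest on two estimates of independent interest. They involve the lengths
\[
 d(x)=\max\{|x|,Z^{-1/3}\},\qquad \ell(x)=\max\{Z^{-1},(|x|/Z)^{1/2},|x|^2\}.
\]
The first is the scale on which the potential of the electron cloud varies. The second is the order of the local Fermi wavelength. Note that $\ell(x)\le d(x)^2$ for $Z\ge1$.

The first estimate says that Thomas--Fermi screening holds in \emph{every} state, up to an error linear in its excitation energy.

\begin{prop}\label{prop:screen}
For every $\eps>0$ there exist $C,r_0,Z_0>0$ such that, for $Z\ge Z_0$, $|x_0|\le r_0$, $d=d(x_0)$, and every state $\Xi\in\cH_N$,
\begin{equation}\label{screen}
 d\int_{B(x_0,d/2)}\big|(\rho_\Xi-\rho^\TF)*\Cou\big|\,dx\le\eps+Cd^7\la\Xi,(H_N-E_N)\Xi\ra .
\end{equation}
\end{prop}

The second is an {\it a priori} estimate in the spirit of \cite{FS}, with a constant independent of $N$ and $Z$.

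\begin{prop}\label{prop:apriori}
For every $R\ge1$ there exist $C,r_0,Z_0>0$ such that, for $Z\ge Z_0$, $|x_0|\le r_0$ and $\ell=\ell(x_0)$, the function $v(y)=\ell^{3/2}u(x_0+\ell y)$ satisfies
\[
 \|v\|_{W^{2,2}(B_R;\,\C^q\otimes\cH_{N-1})}\le C .
\]
In particular,
\begin{equation}\label{upper}
 \rho(x)\le C\min\{Z^3,(Z/|x|)^{3/2},|x|^{-6}\}\qquad\text{for }|x|\le r_0 .
\end{equation}
\end{prop}

\begin{remark}
Proposition~\ref{prop:screen} implies a bound on the ionization energy (Lemma~\ref{lem:ion}) and the asymptotics of the exterior electron mass. For neutral atoms these are results of \cite{OA1,OA2}, and we claim no priority for them. We do not use those preprints. We need \eqref{screen} as an operator inequality, and prove it in full.
\end{remark}

\subsection{Organisation of the paper and strategy of the proofs}

The idea taken from \cite{FS} is to rescale a ball, whose radius is dictated by the distance to the singularity, to unit size. One then differentiates only in variables on which the remaining singular terms do not depend, and integrates out the other electrons. The constants in \cite{FS} depend on $N$ and $Z$.

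To remove this dependence (Section~\ref{sec:apriori}) we take the radius $\ell(x_0)$. As in \cite{HO}, we collect all terms not involving the first electron in one non-negative operator. The repulsion felt by the first electron is superharmonic, so it enters the $W^{2,2}$ estimate with a good sign, whatever the number of electrons. The Pauli principle then bounds the local integral of $\rho$.

For $|x_0|\gg Z^{-1/3}$ this requires the screening estimate, which is proved first (Section~\ref{sec:screen}). We follow Solovej's scheme \cite{So} of an induction over length scales driven by the Sommerfeld asymptotics. The induction hypothesis is imposed on all states. We may therefore localise a state until the empirical measure of its outer electrons is almost deterministic, which removes their correlation with the core.

Proposition~\ref{prop:apriori} makes the rescaled density matrices equicontinuous. In Section~\ref{sec:gamma} we identify the limit by adding and removing one electron, as in the characterisation of ground states of the free Fermi gas \cite[Section~5.3]{BR}. Appendix~\ref{app:aux} contains two auxiliary estimates, and Appendix~\ref{app:lit} the results used from the literature.

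\section{Proof of Proposition~\ref{prop:screen}}\label{sec:screen}

For $a>0$ use the coordinates $y_j=x_j/a$, and define
\[
 m=a^3\sum_{j=1}^N\delta_{y_j},\qquad \varphi_a(y)=\frac{a^3Z}{|y|}-m*\Cou(y).
\]
These are functions of the electron positions. We write $m(w)=\int w\,dm$, and $\la\,\cdot\,\ra$ for the expectation in a state $\Xi$. In these coordinates,
\begin{equation}\label{scaledH}
 a^7H_N=\sum_j\Big(-a^5\Delta_{y_j}-\frac{a^6Z}{|y_j|}\Big)+\sum_{i<j}\frac{a^6}{|y_i-y_j|}.
\end{equation}
Sommerfeld's function $S(y)=(18\pi/q)^2|y|^{-4}$ solves $\Delta S=\kappa S^{3/2}$ for $y\neq0$, with $\kappa=2q/(3\pi)$. With $\cO=\{1/2<|y|<8\}$, put
\[
 X_a(\Xi)=\|\la\varphi_a\ra-S\|_{L^1(\cO)},\qquad e_a(\Xi)=a^7\la\Xi,(H_N-E_N)\Xi\ra .
\]
Given $\delta,\Lambda>0$, let $\mathcal P(a)$ be the statement
\[
 X_a(\Xi)\le\delta+\Lambda e_a(\Xi)\quad\text{for all states }\Xi\in\cH_N .
\]

\begin{lem}\label{lem:step}
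There exist $L\ge12$, $\delta_0\in(0,1)$ and $C_0\ge1$, depending only on $q$, with the following property. For all $0<\delta\le\delta_0$ and $\Lambda\ge C_0/\delta$ there exists $a_*>0$, independent of $Z$ and $N$, such that $\mathcal P(a)$ implies $\mathcal P(La)$ whenever $a\le a_*$.
\end{lem}

We first deduce the proposition. For all $b_1,\eps'>0$ there exists $C'$ such that, for large $Z$ and all states $\Xi$,
\begin{equation}\label{base}
 Z^{-1/3}\int_{|x|\le b_1Z^{-1/3}}\big|(\rho_\Xi-\rho^\TF)*\Cou\big|\,dx\le\eps'+C'Z^{-7/3}\la H_N-E_N\ra .
\end{equation}
Indeed, the left side is bounded uniformly in $Z$ and $\Xi$. By Theorem~\ref{thm:LS}, it tends to zero along any sequence with $Z\to\infty$ and $Z^{-7/3}\la H_N-E_N\ra\to0$.

Let $\delta=\min\{\delta_0,\eps/2\}$ and $\varphi_a^\TF(y)=a^4\phi^\TF(ay)$. By \eqref{chi} there is $b_0\ge1$ such that $\|\varphi_a^\TF-S\|_{L^1(\cO)}\le\delta/2$ for $a\ge b_0Z^{-1/3}$. Also,
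\[
 \|\la\varphi_a\ra-\varphi_a^\TF\|_{L^1(\cO)}=a\int_{a\cO}\big|(\rho_\Xi-\rho^\TF)*\Cou\big|\,dx .
\]
Take $b_1=8Lb_0$ and $\eps'=\delta/(2Lb_0)$ in \eqref{base}. For some $\Lambda\ge C_0/\delta$ and all large $Z$, this gives $\mathcal P(a)$ for $b_0\le aZ^{1/3}\le Lb_0$. By Lemma~\ref{lem:step}, $\mathcal P(a)$ then holds for $b_0Z^{-1/3}\le a\le a_*$. The choice $a=|x_0|$ proves \eqref{screen} for $b_0Z^{-1/3}\le|x_0|\le a_*$. For smaller $|x_0|$ it follows directly from \eqref{base}.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Here constants $C$ depend only on $q$. The numbers $L$, $\delta_0$ and $C_0$ will be restricted only in terms of such constants.

Suppose that no $a_*$ exists. Then there is a sequence $a\to0$, with corresponding $Z$, $N$ and $\Xi$, such that $\mathcal P(a)$ holds but
\begin{equation}\label{fail}
 X_{La}(\Xi)>\delta+\Lambda L^7e_a(\Xi).
\end{equation}
We suppress the index, assume $a^3K\le1$, and pass to subsequences freely.

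\smallskip\noindent\emph{Step 1: Consequences of $\mathcal P(a)$.}
Let $\beta$ be smooth, with $0\le\beta\le1$, $\beta=0$ on $B_1$ and $\beta=1$ outside $B_2$. The potential of the core,
\[
 U=\varphi_a+(\beta m)*\Cou=\frac{a^3Z}{|\cdot|}-((1-\beta)m)*\Cou,
\]
is harmonic in $|y|>2$ and vanishes at infinity.

The mean of $\varphi_a$ over the sphere $|y|=r$ equals
\[
 \frac{a^3(Z-N)}r+\int\Big(\frac1r-\frac1{|z|}\Big)_+dm(z).
\]
Integrating over $1/2<r<3/4$ gives $\la m(\{|y|\ge1\})\ra\le C(1+X_a)$. Hence also $\|\la U\ra\|_{L^1(\cO)}\le C(1+X_a)$. By the mean value property, the maximum principle and $\mathcal P(a)$, \emph{every} state satisfies
\begin{equation}\label{crude}
 \la m(\{|y|\ge1\})\ra+\sup_{|y|\ge3}|y|\,|\la U(y)\ra|\le C(1+\Lambda e_a).
\end{equation}
Since $\varphi_{La}(y)=L^4\varphi_a(Ly)$, it follows that
\begin{equation}\label{crude2}
 X_{La}=L\,\|\la\varphi_a\ra-S\|_{L^1(L\cO)}\le CL^3(1+\Lambda e_a).
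\end{equation}

\smallskip\noindent\emph{Step 2: Localising the empirical measure.}
Let $\dot\R^3=\R^3\cup\{\infty\}$. Let $w_1=1,w_2,\dots$ be smooth real functions, constant near infinity and dense in $C(\dot\R^3;\R)$. Take a real $\eta\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\eta(\,\cdot-i)^2=1$. For $k\ge1$ and $\mathbf i\in\mathbb Z^k$ put
\[
 G_{\mathbf i}=\prod_{l=1}^k\eta\big(k\,m(\beta w_l)-i_l\big).
\]
These functions are symmetric in the electrons. They satisfy
\[
 \sum_{\mathbf i}G_{\mathbf i}^2=1,\qquad \sum_{\mathbf i}|\nabla G_{\mathbf i}|^2\le C_k\,a^3\,m(\{|y|\ge1\}),
\]
where the gradient is taken in $(y_1,\dots,y_N)$.

Let $p_{\mathbf i}=\|G_{\mathbf i}\Xi\|^2$, and $\Xi_{\mathbf i}=p_{\mathbf i}^{-1/2}G_{\mathbf i}\Xi$ when $p_{\mathbf i}>0$. Let $k\to\infty$ so slowly that $C_ka^8\to0$. By \eqref{IMS}, \eqref{scaledH} and \eqref{crude},
\[
 \sum_{\mathbf i}p_{\mathbf i}\,e_a(\Xi_{\mathbf i})\le(1+o(1))\,e_a(\Xi)+o(1).
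\]
Moreover $X_{La}(\Xi)\le\sum p_{\mathbf i}X_{La}(\Xi_{\mathbf i})$. By \eqref{fail}, one of the $\Xi_{\mathbf i}$, which we call $\Xi$ from now on, therefore satisfies
\begin{equation}\label{fail2}
 X_{La}(\Xi)>\tfrac12\big(\delta+\Lambda L^7e_a(\Xi)\big).
\end{equation}
For $L$ large, \eqref{crude2} and \eqref{fail2} give $\Lambda e_a(\Xi)\le CL^{-4}$. We may thus assume
\begin{equation}\label{e}
 e_a(\Xi)\to e,\qquad \Lambda e\le CL^{-4}.
\end{equation}

By Step 1 we may also assume that $\la U\ra\to\overline U$ locally uniformly in $|y|>2$, and that $\la\beta m\ra$ converges weakly to a finite measure $\nu$ on $\dot\R^3$. On $\supp\Xi$ each $m(\beta w_l)$ with $l\le k$ varies by at most $2/k$. In particular $m(\beta)$ is bounded there. Consequently,
\begin{equation}\label{det}
 \sup_{\supp\Xi}|m(\beta w)-\nu(w)|\to0,
\end{equation}
uniformly for $w$ in compact subsets of $C(\dot\R^3)$.

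Choose $t\in(4,5)$ with $\nu(\{|y|=t\})=0$. Let $\nu_0$ and $\nu_1$ be the restrictions of $\nu$ to $B_t$ and to $\{t<|y|<\infty\}$. Put
\[
 M=\nu_1(\R^3)+\nu(\{\infty\}),\qquad V=\big(\overline U-\nu_0*\Cou\big)\mathbf 1_{\{|y|>t\}} .
\]
Then $V\in L^{5/2}_{\rm loc}(\R^3)$ is harmonic in $|y|>t$ and is $O(|y|^{-1})$ at infinity. The mean of $U$ over a sphere of radius $r>t$ is $(a^3(Z-N)+m(\beta))/r$, so that of $V$ is $M/r$.

In $L^1_{\rm loc}(\{|y|>t\})$ we have $\la\varphi_a\ra\to\varphi_\infty:=V-\nu_1*\Cou$. By $\mathcal P(a)$,
\begin{equation}\label{close}
 \|\varphi_\infty-S\|_{L^1(\{5<|y|<8\})}\le\delta+\Lambda e .
\end{equation}
The right side is small if $\delta_0$ is small and $L$ is large. Since $\Delta\varphi_\infty=4\pi\nu_1$ and $\Delta S>0$, this forces $M>0$.

\smallskip\noindent\emph{Step 3: Decorrelation.}
Let $\theta_0,\theta_1$ be smooth, with $\theta_0^2+\theta_1^2=1$ and $|\nabla\theta_i|\le Ca^{-1/2}$. Let $\theta_0=0$ for $|y|\ge t$ and $\theta_1=0$ for $|y|\le t-a^{1/2}$. We claim that
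\begin{equation}\label{decor}
 \la m(\theta_1^2U)\ra\to\int\overline U\,d\nu_1 .
\end{equation}
With the exterior Poisson kernel $\Pi_z(y)=(|y|^2-9)/(12\pi|y-z|^3)$, we have
\[
 U(y)=\int_{|z|=3}\Pi_z(y)\,U(z)\,d\omega(z)\qquad\text{for }|y|>3,
\]
where $\omega$ is surface measure. Put $F_z=m(\theta_1^2\Pi_z)-\nu_1(\Pi_z)$. It suffices to show that $\la F_zU(z)\ra\to0$ uniformly for $|z|=3$.

By \eqref{det} and the choice of $t$, there are numbers $\tau\to0$, $\tau\ge a$, with $|F_z|\le\tau$ on $\supp\Xi$ for all such $z$. Let $G$ be $F_z/(2\tau)$, truncated to take values in $[-\frac12,\frac12]$. Then $|\nabla G|^2\le C\,m(\{|y|\ge1\})$. Apply \eqref{IMS} to the pair $G$, $(1-G^2)^{1/2}$ and use $H_N\ge E_N$. This gives
\[
 a^7\la G\Xi,(H_N-E_N)G\Xi\ra\le e+o(1).
\]
Now \eqref{crude} is the form inequality $\pm U(z)\le C\big(1+\Lambda a^7(H_N-E_N)\big)$. By the Cauchy--Schwarz inequality for forms and \eqref{e},
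\[
 |\la F_zU(z)\ra|=2\tau\,|\la G\Xi,U(z)\Xi\ra|\le C\tau .
\]
This proves \eqref{decor}.

\smallskip\noindent\emph{Step 4: A lower bound for the outer energy.}
For $J\subseteq\{1,\dots,N\}$ put
\[
 \Xi_J=\prod_{j\in J}\theta_1(y_j)\prod_{i\notin J}\theta_0(y_i)\;\Xi .
\]
By \eqref{IMS} and \eqref{crude},
\begin{equation}\label{split}
 e_a(\Xi)+a^7E_N=\cE_{\rm in}+\cE_{\rm out}+O(a).
\end{equation}
Here $\cE_{\rm in}$ is the sum over $J$ of the expectations in $\Xi_J$ of those terms in \eqref{scaledH} which involve no electron in $J$. The rest is
\begin{align*}
 \cE_{\rm out}={}&a^5\sum_J\sum_{j\in J}\|\nabla_j\Xi_J\|^2-\la m(\theta_1^2U)\ra\\
 &+a^6\sum_J\Big\la\Xi_J,\Big(\sum_{j\in J,\,i\notin J}\frac{\beta(y_i)}{|y_i-y_j|}+\sum_{\substack{i,j\in J\\ i<j}}\frac1{|y_i-y_j|}\Big)\Xi_J\Big\ra .
\end{align*}

Let $\gamma_\Xi$ be the one-particle density matrix of $\Xi$ in the variable $y$. The first term equals $a^5\Tr(-\Delta\,\theta_1\gamma_\Xi\theta_1)$, and Theorem~\ref{thm:semi}(i) applies to it with limit measure $\nu_1$. The second term is given by \eqref{decor}.

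For the last term, note that on $\supp\Xi_J$ all electrons with $|y|>t$ belong to $J$, and none with $|y|<t-a^{1/2}$ does. Bound the Coulomb kernel below by non-negative continuous functions of compact support, in $B_t\times\{|y|>t\}$ for the first sum and in $\{|y|>t\}^2$ for the second. The omitted diagonal terms are then $O(a^3)$. Apply \eqref{det}, and let these functions increase to the Coulomb kernel. Altogether,
\begin{equation}\label{lower}
 \liminf\cE_{\rm out}\ge\cE_V(\nu_1),
\end{equation}
with $\cE_V$ the functional \eqref{TF}. It is understood as $+\infty$ unless $\nu_1\in L^{5/3}$.

\smallskip\noindent\emph{Step 5: Replacing the outer electrons.}
Let $\varrho\ge0$ be a step function on finitely many cubes with closures in $\{|y|>t\}$, and let $\int\varrho<M$. Let $\Theta$ be the Slater determinant from Theorem~\ref{thm:semi}(ii), with $n$ electrons. By \eqref{det}, $a^3|J|\ge M-o(1)$ whenever $\Xi_J\ne0$. Thus $n\le|J|$ for small $a$.

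Freeze the variables of the electrons in $J$. Then $\Xi_J$ is an antisymmetric function of $N-|J|$ electrons located in $|y|\le t$. Its wedge product with $\Theta$ has at most $N$ electrons, so its energy per unit norm squared is at least $E_N$. The two factors have disjoint supports, so there are no exchange terms between them.

Integrate over the frozen variables and sum over $J$. The electrons of $\Theta$ then feel the potential $\la U\ra-\la\theta_0^2\beta m\ra*\Cou$, which converges to $V$ uniformly on the cubes. Hence
\[
 a^7E_N\le\cE_{\rm in}+\cE_V(\varrho)+o(1).
\]
With \eqref{split} and \eqref{lower} this gives $\cE_V(\nu_1)\le\cE_V(\varrho)+e$. By continuity of $\cE_V$ on $L^1\cap L^{5/3}$, the same holds for all $\varrho\ge0$ in that space with $\int\varrho\le M$ and support in $\{|y|\ge t\}$.

\smallskip\noindent\emph{Step 6: Conclusion.}
Let $\tilde\varrho$ be the minimiser from Theorem~\ref{thm:TF}(ii), with potential $\tilde\varphi=V-\tilde\varrho*\Cou$ and chemical potential $\mu$. Since $\tilde\varphi\le0$ in $B_t$, the minimiser vanishes there. By convexity and Step 5,
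\[
 D(\nu_1-\tilde\varrho)\le\cE_V(\nu_1)-\cE_V(\tilde\varrho)\le e .
\]
Sobolev's inequality gives $\|\tilde\varphi-\varphi_\infty\|_{L^6}\le C\sqrt e$. By \eqref{close},
\[
 \|\tilde\varphi-S\|_{L^1(\{5<|y|<8\})}\le\delta+\Lambda e+C\sqrt e .
\]
By \eqref{e}, this is as small as we wish for small $\delta_0$ and large $L$. If $\mu>0$, then $\int\tilde\varrho=M$, and the spherical means of $\tilde\varphi$ are $o(1/r)$. So Lemma~\ref{lem:somm} applies to $\tilde\varphi$. Since $L\cO\subset\{|y|>6\}$, we obtain
\begin{align*}
 \lim X_{La}(\Xi)&\le L\|\tilde\varphi-S\|_{L^1(L\cO)}+L\|\varphi_\infty-\tilde\varphi\|_{L^1(L\cO)}\\
 &\le CL^{-1/2}(\delta+\Lambda e)+C(L^7e)^{1/2}.
\end{align*}
For $L$ and $C_0$ large, and $\Lambda\delta\ge C_0$, each of the two terms is at most $\frac18(\delta+\Lambda L^7e)$. This contradicts \eqref{fail2}.
\end{proof}

\section{Proof of Proposition~\ref{prop:apriori}}\label{sec:apriori}

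On $\cH_{N-1}$ define
\[
 A=H_{N-1}-E_N\ge0,\qquad W(x)=\sum_{j=2}^N\frac1{|x-x_j|}.
\]
The Schr\"odinger equation then reads
\begin{equation}\label{eq:u}
 \Big(-\Delta_x+A+W(x)-\frac Z{|x|}\Big)u(x)=0 .
\end{equation}

Let $w_s(x)$ be $|x|^{-1}$ minus the mean of $\Cou$ over $B(x,s)$. By Newton's theorem, $0\le w_s\le\Cou\mathbf 1_{B_s}$, and $w_s$ increases with $s$. Put $W_s(x)=\sum_{j\ge2}w_s(x-x_j)$. Let $T_s(x)$ be the mean of $W-\rho^\TF*\Cou$ over $B(x,s)$. Then
\begin{equation}\label{decomp}
 W(x)-\frac Z{|x|}+\phi^\TF(x)=T_s(x)+W_s(x)-w_s*\rho^\TF(x).
\end{equation}

The estimate \eqref{screen} also holds for states in $\cH_{N-1}$, with $A$ in place of $H_N-E_N$. To see this, add a widely spread electron far away. Hence, given $\eps>0$ and $\lambda\in(0,1/4]$, we have for small $|x_0|$, large $Z$ and $d=d(x_0)$,
\begin{equation}\label{T}
 \pm T_{\lambda d}(x)\le\eps d^{-4}+C_{\eps,\lambda}\,d^3A\qquad\text{for }x\in B(x_0,d/4).
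\end{equation}
Moreover, if $0\le f\le C\min\{(Z/|\cdot|)^{3/2},|\cdot|^{-6}\}$ on $B(x_0,d/2)$, then
\begin{equation}\label{short}
 w_{\lambda d}*f\le C'\lambda^{1/2}d^{-4}\qquad\text{on }B(x_0,d/4).
\end{equation}
Here one uses the first bound on $f$ and rearrangement if $d=Z^{-1/3}$, and the second bound otherwise. By \eqref{TFsize}, this applies to $f=\rho^\TF$.

Define
\[
 \cA(x)=A+W(x)-\frac Z{|x|}+P(x),\qquad
 P(x)=\begin{cases}Z/|x|&\text{if }|x_0|\le Z^{-1/3},\\ C_1d^{-4}&\text{if }|x_0|>Z^{-1/3}.\end{cases}
\]
Then $(-\Delta+\cA)u=Pu$. If $C_1$ is large and $d$ is small,
\begin{equation}\label{pos}
 \cA(x)\ge\tfrac12A+W_{d/4}(x)\ge0\qquad\text{for }x\in B(x_0,d/4).
\end{equation}
This is immediate in the first case. In the second it follows from \eqref{decomp}--\eqref{short} and \eqref{TFsize}. In both cases $P-Z/|x|$ is harmonic in $B(x_0,d/4)$.

We now rescale. Since $\ell\le d^2$, we have $B(x_0,4R\ell)\subset B(x_0,d/4)$ for small $d$. Put $\tilde\cA(y)=\ell^2\cA(x_0+\ell y)$ and $\tilde P(y)=\ell^2P(x_0+\ell y)$, so that
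\[
 (-\Delta+\tilde\cA)v=\tilde Pv\qquad\text{in }B_{4R}.
\]
Let $y_0=-x_0/\ell$. In the first case $\tilde P(y)=\max\{1,|y_0|\}/|y-y_0|$, and in the second $\tilde P=C_1$. So in both cases $\tilde P\le C(1+|y-y_0|^{-1})$ in $B_{4R}$. From here on constants may depend on $R$.

For real $\zeta\in C_c^\infty(B_{4R})$, testing the equation with $\zeta^2v$ gives
\begin{equation}\label{test}
 \int\Big(\|\nabla(\zeta v)\|^2+\zeta^2\la v,\tilde\cA v\ra\Big)dy=\int\big(\tilde P\zeta^2+|\nabla\zeta|^2\big)\|v\|^2dy .
\end{equation}
By Hardy's inequality the singular part of $\tilde P$ can be absorbed on the left. Therefore
\begin{equation}\label{cacc}
 \int\Big(\|\nabla(\zeta v)\|^2+\zeta^2\la v,\tilde\cA v\ra\Big)dy\le C\int\big(\zeta^2+|\nabla\zeta|^2\big)\|v\|^2dy .
\end{equation}

If $0\le\zeta\le1$, then $\int\|\nabla(\zeta v)\|^2$ is the kinetic energy of a one-particle density matrix between $0$ and $1$, with density $\zeta^2\|v\|^2$. Let $n(r)=\int_{B_r}\|v\|^2$. The Lieb--Thirring inequality \eqref{LT}, H\"older's inequality and \eqref{cacc} yield
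\[
 n(r)^{5/3}\le C(r'-r)^{-2}n(r')\qquad\text{for }3R\le r<r'\le4R .
\]
With $r_j=(4-2^{-j})R$ this reads $n(r_j)\le(C4^jn(r_{j+1}))^{3/5}$. Since $n(4R)<\infty$, iteration gives
\[
 n(3R)\le\prod_{j\ge0}(C4^j)^{(3/5)^{j+1}}\le C' .
\]
Inserting this in \eqref{cacc} and using \eqref{pos}, we get
\begin{equation}\label{energy}
 \int_{B_{2R}}\Big(\|v\|^2+\|\nabla v\|^2+\ell^2\big\la v,\big(A+W_{d/4}(x_0+\ell y)\big)v\big\ra\Big)dy\le C .
\end{equation}

Finally, take $\zeta\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. Lemma~\ref{lem:H2} (rescaled), Hardy's inequality and \eqref{energy} give
\[
 \|\Delta(\zeta v)\|_{L^2}\le\big\|\tilde P\zeta v-2\nabla\zeta\cdot\nabla v-(\Delta\zeta)v\big\|_{L^2}\le C .
\]
This is the $W^{2,2}$ bound. The embedding $W^{2,2}\subset C^{0,1/2}$ in three dimensions holds for Hilbert space valued functions with the same constant. Hence $\ell^3\rho(x_0)=\|v(0)\|^2\le C$, which is \eqref{upper}. \qed

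\medskip
The same argument bounds the energy gained by adding an electron.

\begin{lem}\label{lem:ion}
For large $Z$ we have $0\le E_N-E_{N+1}\le C$.
\end{lem}

\begin{proof}
If $H_{N+1}$ has no ground state, then $E_{N+1}=E_N$. After replacing $K$ by $K+1$, it therefore suffices to bound $I=E_{N-1}-E_N$ when $H_N$ has a ground state.

Let $|x_0|=r$ be small and fixed, and let $Z\ge r^{-3}$ be large. By Poisson's equation and \eqref{screen} with $\Xi=\Psi$,
\[
 \Big|\int f\Big(\frac{x-x_0}r\Big)(\rho-\rho^\TF)(x)\,dx\Big|\le C_f\,\eps\,r^{-3}\qquad\text{for }f\in C_c^\infty(B_{1/4}).
\]
Let $\zeta=\zeta_0((\,\cdot-x_0)/r)$ with a fixed real $\zeta_0\in C_c^\infty(B_{1/4})$, $\zeta_0\ne0$. On $\supp\zeta$ the density $\rho^\TF$ is comparable to $r^{-6}$. Choosing first $\eps$ and then $r$ small, we get
\[
 \int\zeta^2\rho\ge cr^{-3},\qquad \int(P\zeta^2+|\nabla\zeta|^2)\rho\le Cr^{-7}.
\]
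By \eqref{pos}, $\cA\ge I/2$ on $\supp\zeta$. Testing the equation for $u$ with $\zeta^2u$, as in \eqref{test}, gives $I\le Cr^{-4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gamma}}\label{sec:gamma}

In both cases $d=d(x_0)\to0$. By \eqref{TFsize}, $b$ is comparable to $\ell(x_0)$, and so $b^2d^{-4}\le C$. Proposition~\ref{prop:apriori} and \eqref{energy} therefore apply, on every fixed ball, to
\[
 v(y)=b^{3/2}u(x_0+by).
\]
Let $\gamma_Z$ be the operator with kernel $b^3\gamma(x_0+by,x_0+by')$. With spin sums understood,
\[
 c(f)\Psi=\int\overline{f(y)}\,v(y)\,dy,\qquad \la f,\gamma_Zg\ra=\la c(g)\Psi,c(f)\Psi\ra .
\]

The kernels of the $\gamma_Z$ are locally uniformly bounded and equicontinuous, and $0\le\gamma_Z\le1$. So every subsequence has a further subsequence along which the kernels converge locally uniformly, and the operators converge weakly, to some $0\le\gamma_*\le1$. For (i) it suffices to show that $\gamma_*=\gamma_\infty$.

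Let $\Phi(y)=|y|^{-1}$ in case (a) and $\Phi=1$ in case (b), and put $h=-\Delta-\Phi$. Then
\begin{equation}\label{Phi}
 b^2\phi^\TF(x_0+by)-\Phi(y)\to0\qquad\text{locally uniformly in }y .
\end{equation}
In case (a) this follows from \eqref{TFsize}. In case (b) we have $b/|x_0|\to0$, and $s\mapsto\log\chi(e^s)$ is uniformly continuous on $\R$ by \eqref{chi}.

\smallskip\noindent\emph{Removing an electron.}
Let $f,g\in C_c^\infty(\R^3;\C^q)$, and write $x=x_0+by$. We claim that
\[
 \mathcal R:=b^2\int\overline{f(y)}\,\Big\la c(g)\Psi,\Big(W(x)-\frac Z{|x|}+\phi^\TF(x)\Big)v(y)\Big\ra\,dy\to0 .
\]
Fix $\eps>0$ and $\lambda\in(0,1/4]$, and insert \eqref{decomp} with $s=\lambda d$.

By \eqref{energy}, the quantities $\int_{\supp f}\la v,b^2Av\ra\,dy$ and $\la c(g)\Psi,b^2Ac(g)\Psi\ra$ are bounded. By \eqref{T} and the Cauchy--Schwarz inequality for forms, $T_s$ contributes at most $C(\eps+C_{\eps,\lambda}d^3)$ to $|\mathcal R|$. By \eqref{short}, the term $w_s*\rho^\TF$ contributes at most $C\lambda^{1/2}$.

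For the remaining term we use $0\le W_s\le W_{d/4}$ to get
\[
 |\la c(g)\Psi,W_s(x)v\ra|\le\la c(g)\Psi,W_s(x)c(g)\Psi\ra^{1/2}\,\la v,W_{d/4}(x)v\ra^{1/2}.
\]
By the anticommutation relations, the density of $c(g)\Psi$ at a point $z$ is $\|c(g)u(z)\|^2\le\|g\|^2\rho(z)$. Hence, by \eqref{upper} and \eqref{short},
\[
 b^2\la c(g)\Psi,W_s(x)c(g)\Psi\ra\le\|g\|^2\,b^2\,w_s*\rho(x)\le C\lambda^{1/2}.
\]
With \eqref{energy}, we see that $W_s$ contributes at most $C\lambda^{1/4}$. Thus $\limsup|\mathcal R|\le C(\eps+\lambda^{1/4})$, with $C$ independent of $\eps$ and $\lambda$. This proves the claim.

Now pair \eqref{eq:u} with $c(g)\Psi$ and integrate against $\overline f$. By the claim and \eqref{Phi},
\begin{equation}\label{remove}
 \la c(g)\Psi,b^2A\,c(f)\Psi\ra\to-\la hf,\gamma_*g\ra .
\end{equation}
The left side is a non-negative Hermitian form. Therefore
\begin{equation}\label{first}
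 \la hf,\gamma_*g\ra=\la f,\gamma_*hg\ra,\qquad \la hf,\gamma_*f\ra\le0 .
\end{equation}

\smallskip\noindent\emph{Adding an electron.}
Let $H=\bigoplus_nH_n$ on Fock space, and let $f_b=b^{-3/2}f((\,\cdot-x_0)/b)$. We compute the expectation in $\Psi$ of the anticommutator of $c(f)$ and $[H,c(f)^*]$ in two ways. Using $H_N\Psi=E_N\Psi$ on the left and the anticommutation relations on the right, we find
\begin{multline*}
 \la c(f)^*\Psi,(H_{N+1}-E_N)c(f)^*\Psi\ra-\la c(f)\Psi,A\,c(f)\Psi\ra\\
 =\Big\la f_b,\Big(-\Delta-\frac Z{|x|}+\rho*\Cou\Big)f_b\Big\ra-\iint\frac{f_b(x)^*\gamma(x,x')f_b(x')}{|x-x'|}\,dx\,dx' .
\end{multline*}
The double integral is non-negative, since $\gamma$ and the Coulomb kernel are both positive semi-definite. By Lemma~\ref{lem:ion}, the first term on the left is at least $-C\|f\|^2$.

Furthermore, $b^2(\rho-\rho^\TF)*\Cou\to0$ uniformly on $\supp f_b$. To see this, split the Coulomb kernel as in \eqref{decomp}, and use \eqref{screen} with $\Xi=\Psi$, together with \eqref{upper} and \eqref{short}. Multiply the identity by $b^2$, which tends to zero, and use \eqref{Phi} and \eqref{remove}. We obtain
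\begin{equation}\label{second}
 \la hf,(1-\gamma_*)f\ra\ge0 .
\end{equation}

\smallskip\noindent\emph{Identification of the limit.}
Since $C_c^\infty$ is a core for $h$, the relations \eqref{first} and \eqref{second} extend to the domain of $h$. So $\gamma_*$ commutes with $h$ and with its spectral projections, and
\[
 h\gamma_*\le0\le h(1-\gamma_*).
\]
On the positive spectral subspace of $h$ we also have $h\gamma_*\ge0$, so $\gamma_*=0$ there. In the same way $\gamma_*=1$ on the negative spectral subspace. In both cases zero is not an eigenvalue of $h$. Hence $\gamma_*=\mathbf 1(h<0)=\gamma_\infty$, which proves (i).

For (ii), the weak convergence $\gamma_Z\to\gamma_\infty$ gives $\|c(f)\Psi\|\to0$ for $f\in\ker\gamma_\infty$, and $\|c(f)^*\Psi\|\to0$ for $f\in\operatorname{ran}\gamma_\infty$. Split each $f_i$ and $g_j$ into these two components. In the resulting expectations, anticommute the operators of these two types to the right, and their adjoints to the left. All operators involved are uniformly bounded, so only the fully contracted terms survive in the limit. By Wick's rule their sum is the stated determinant. \qed

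\section{Proof of Theorem~\ref{thm:rho} and Corollary~\ref{cor}}\label{sec:rho}

It suffices to show that the quotient in Theorem~\ref{thm:rho} tends to $1$ along every sequence with $Z\to\infty$ and $x\to0$. Passing to subsequences, we may assume that either $Zx\to y\in\R^3$ or $Z|x|\to\infty$.

In the first case, Theorem~\ref{thm:gamma}(i) in case (a) gives $Z^{-3}\rho(x)\to\rho^\Hy(y)$. The function $\rho^\Hy$ is continuous and positive, and $\chi(Z^{1/3}|x|)\to1$. So the quotient tends to $1$.

In the second case, apply Theorem~\ref{thm:gamma}(i) in case (b), with $x_0=x$ and $y=y'=0$. The density of $\gamma^{\rm F}$ is $q/(6\pi^2)$, so
\[
 \rho(x)=(1+o(1))\,\rho^\TF(x)=(1+o(1))\,\frac q{6\pi^2}\Big(\frac Z{|x|}\Big)^{3/2}\chi(Z^{1/3}|x|)^{3/2}.
\]
By \eqref{HL} the quotient again tends to $1$. This proves Theorem~\ref{thm:rho}.

The two cases also give parts (i) and (ii) of Corollary~\ref{cor}. For the value at the origin, note that only $s$-states contribute to $\rho^\Hy(0)$, and that the square of the $n$-th one equals $1/(8\pi n^3)$ there. Part (iii) follows from (ii) and \eqref{chi}, since $\frac q{6\pi^2}(18\pi/q)^3=972\pi/q^2$. \qed

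\appendix
\section{Two a priori estimates}\label{app:aux}

The first lemma is a double commutator estimate of the type used in \cite{GJ}. The operators $A$ and $W$ are those of Section~\ref{sec:apriori}.

\begin{lem}\label{lem:H2}
Let $B\subset\R^3$ be a ball, and let $g$ be real and harmonic in $B$. Assume that $\cA(x)=A+W(x)+g(x)\ge0$ on $\cH_{N-1}$ for all $x\in B$. Let $F\in W^{2,2}(\R^{3N})$ be antisymmetric in the last $N-1$ electrons, and vanish for $x$ outside a compact subset of $B$. Then
\[
 \|\Delta_xF\|\le\|(-\Delta_x+\cA)F\| .
\]
\end{lem}

\begin{proof}
By Hardy's inequality both sides are continuous in $W^{2,2}$. We may therefore take $F$ smooth and compactly supported. Integration by parts gives
\[
 2\operatorname{Re}\la-\Delta_xF,\cA F\ra=2\la\nabla_xF,\cA\nabla_xF\ra+\int|F|^2\,(-\Delta_x)(W+g).
\]
Both terms are non-negative, because $-\Delta_x(W+g)=4\pi\sum_{j\ge2}\delta(x-x_j)$. Now expand the square of $\|(-\Delta_x+\cA)F\|$.
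\end{proof}

The second lemma is a variant of the Sommerfeld estimates in \cite{So}. The function $S$ and the constant $\kappa$ are those of Section~\ref{sec:screen}.

\begin{lem}\label{lem:somm}
There exist $\eps_0,C>0$, depending only on $q$, such that the following holds. Let $\varphi$ be continuous in $|y|>5$, tend to zero at infinity, and solve $\Delta\varphi=\kappa(\varphi-\mu)_+^{3/2}$ for some $\mu\ge0$. If $\mu>0$, assume that the mean of $\varphi$ over $|y|=r$ is $o(1/r)$ as $r\to\infty$. If
\[
 \eps:=\|\varphi-S\|_{L^1(\{5<|y|<8\})}\le\eps_0,
\]
then $\mu=0$, and $|\varphi-S|\le C\eps|y|^{-1/2}S$ for $|y|\ge6$.
\end{lem}

\begin{proof}
Since $\varphi$ is subharmonic, it is bounded above by a constant on $\{11/2\le|y|\le7\}$. So $\Delta\varphi$ is bounded there, and $\nabla\varphi$ is bounded near $|y|=6$. For small $\eps_0$ it follows that $\varphi>0$ on $|y|=6$.

Suppose that $\mu>0$, and let $c=6\min\{\mu,\min_{|y|=6}\varphi\}>0$. The function $\varphi$ is harmonic on the set $\{|y|>6:\varphi<c/|y|\}$. By the maximum principle this set is empty, which contradicts the assumption on the spherical means. So $\mu=0$.

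By Kato's inequality, $|\varphi-S|$ is now subharmonic. Hence $|\varphi-S|\le C\eps$ on $|y|=6$. For $\tau=\pm C'\eps|y|^{-1/2}$ we compute
\[
 \Delta\big(S(1+\tau)\big)-\kappa\big(S(1+\tau)\big)^{3/2}=\frac S{|y|^2}\Big(12+\frac{63}4\tau-12(1+\tau)^{3/2}\Big).
\]
The bracket is concave in $\tau$. It vanishes at $\tau=0$ with negative slope, and it is positive at $\tau=-1/4$. So the plus sign gives a supersolution, and for small $\eps_0$ the minus sign gives a subsolution. For $C'$ large these enclose $\varphi$ on $|y|=6$. By the maximum principle they do so for all $|y|\ge6$.
\end{proof}

\section{Needed results from the literature}\label{app:lit}

By the HVZ theorem, $E_N\le E_{N-1}$, and $H_N$ has a ground state if the inequality is strict. The IMS formula states that, for real Lipschitz functions $G_i$ with $\sum_iG_i^2=1$,
\begin{equation}\label{IMS}
 \sum_i\la G_i\Xi,H_NG_i\Xi\ra=\la\Xi,H_N\Xi\ra+\sum_i\big\||\nabla G_i|\,\Xi\big\|^2 .
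\end{equation}
For both, see \cite{CFKS}. The Lieb--Thirring inequality \cite{LT} states that an operator $0\le\gamma\le1$ on $L^2(\R^3;\C^q)$, with density $\rho_\gamma$, satisfies
\begin{equation}\label{LT}
 \Tr(-\Delta\gamma)\ge c\int\rho_\gamma^{5/3}.
\end{equation}
Heilmann and Lieb \cite{HL} proved that
\begin{equation}\label{HL}
 |y|^{3/2}\rho^\Hy(y)\to\frac q{6\pi^2}\qquad\text{as }|y|\to\infty .
\end{equation}

Put $c_\TF=\frac35(6\pi^2/q)^{2/3}$ and $D(f)=\frac12\iint f(y)f(z)|y-z|^{-1}dy\,dz$. The Thomas--Fermi functional is
\begin{equation}\label{TF}
 \cE_V(\varrho)=c_\TF\int\varrho^{5/3}-\int V\varrho+D(\varrho).
\end{equation}

\begin{thm}[\cite{LS,L}]\label{thm:TF}
\leavevmode
\begin{itemize}
\item[(i)] The function $\chi$ is continuous and positive on $[0,\infty)$, with
\begin{equation}\label{chi}
 \chi(0)=1,\qquad \lim_{r\to\infty}r^3\chi(r)=(18\pi/q)^2 .
\end{equation}
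Consequently,
\begin{equation}\label{TFsize}
 c\le\frac{\phi^\TF(x)}{\min\{Z/|x|,|x|^{-4}\}}\le C,\qquad \rho^\TF*\Cou\le CZ^{4/3}.
\end{equation}
\item[(ii)] Let $V\in L^{5/2}_{\rm loc}(\R^3)$ be $O(|y|^{-1})$ at infinity, and let $M>0$. Then $\cE_V$ has a unique minimiser $\tilde\varrho$ among all $0\le\varrho\in L^1\cap L^{5/3}$ with $\int\varrho\le M$. It satisfies
\[
 \tilde\varrho=\frac q{6\pi^2}\big(V-\tilde\varrho*\Cou-\mu\big)_+^{3/2}
\]
with $\mu\ge0$, and $\mu=0$ unless $\int\tilde\varrho=M$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite{LS}, \cite[Section~V]{L}}]\label{thm:LS}
Let $Z\to\infty$, and let $\Xi\in\cH_N$ be states with $\la\Xi,(H_N-E_N)\Xi\ra=o(Z^{7/3})$. Then $Z^{-2}\rho_\Xi(Z^{-1/3}\,\cdot\,)$ converges weakly, as a measure, to the Thomas--Fermi density for $Z=1$.
\end{thm}

The references state this for $N=Z$, and the case $|N-Z|\le K$ reduces to it. Indeed, such states have kinetic energy $O(Z^{7/3})$. By Hardy's inequality, replacing the charge $Z$ by $N$ changes their energy, and $E_N$, by $O(Z^{5/3})$.

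\begin{thm}[\cite{LS,L}]\label{thm:semi}
Let $a\to0$.
\begin{itemize}
\item[(i)] Let $0\le\gamma_a\le1$ be operators on $L^2(\R^3;\C^q)$ such that $a^3\rho_{\gamma_a}$ converges vaguely to a finite measure $\nu$. Then
\[
 \liminf a^5\Tr(-\Delta\gamma_a)\ge c_\TF\int\nu^{5/3},
\]
where the right side is $+\infty$ unless $\nu\in L^{5/3}$.
\item[(ii)] Let $\varrho=\sum_i\varrho_i\mathbf 1_{Q_i}\ge0$, with finitely many disjoint cubes $Q_i$. Let $\Theta$ be the Slater determinant formed from the lowest $\lfloor a^{-3}\varrho_i|Q_i|\rfloor$ Dirichlet eigenfunctions, counting spin, of each $Q_i$. Then $a^3\rho_\Theta$ is bounded and converges weakly to $\varrho$. Moreover,
\[
 a^5\|\nabla\Theta\|^2\to c_\TF\int\varrho^{5/3},\qquad
 \limsup a^6\Big\la\Theta,\sum_{i<j}\frac1{|y_i-y_j|}\,\Theta\Big\ra\le D(\varrho).
\]
\end{itemize}
\end{thm}

Part (i) is the Legendre transform of Weyl's law, $a^3\Tr(-a^2\Delta-w)_-\to\frac q{15\pi^2}\int w^{5/2}$ for $0\le w\in C_c(\R^3)$.

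\end{document}
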